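# A short proof of Kanade's theorem on $A_{2l}^{(2)}$ at level $-l-\frac12$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanade classified the simple twisted highest-weight modules of the simple affine vertex algebra of $\mathfrak{sl}_{2l+1}$ at level $-l-\frac12$. He proved that they are admissible and that the corresponding category $\mathcal O$ is semisimple. We give a short proof that uses no Zhu algebra and no theorem on admissible representations. One computation with diagonal matrices yields both the maximal ideal of the universal vertex algebra and the classification. The $2^l$ highest weights are described by shuffles. They are pairwise incongruent modulo the root lattice, which gives semisimplicity directly.

## 1. The theorem

Let $l\ge1$, $n=2l+1$, $k=-n/2$ and $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$, with the form $(x,y)=\operatorname{tr}(xy)$. Let $V$ be the universal affine vertex operator algebra of $\mathfrak g$ at level $k$, and let $\mathcal L$ be its simple quotient. Put $i'=n+1-i$. The involution
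$$\nu(E_{ij})=-(-1)^{i-j}E_{j'i'}$$
of $\mathfrak g$ extends to $V$ and $\mathcal L$.

Its fixed subalgebra in $\mathfrak g$ is $\mathfrak k\cong\mathfrak{so}_n$. The diagonal matrices in $\mathfrak k$ form a Cartan subalgebra $\mathfrak t$. We write weights as $\mu=\sum_{i\le l}\mu_i\epsilon_i$, where $\epsilon_i(H)=H_{ii}$. The root lattice is $\mathbb Z^l$. The fundamental weights are $\omega_i=\epsilon_1+\dots+\epsilon_i$ for $i<l$ and $\omega_l=(\frac12,\dots,\frac12)$. Their sum is $\bar\rho=(l-\frac12,\dots,\frac32,\frac12)$.

The $\nu$-twisted affinization of $\mathfrak g$ is $A_{2l}^{(2)}$, with horizontal subalgebra $\mathfrak k$. Let $\hat{\mathfrak n}_+$ be its positive part, and let $L(\mu)$ be its simple highest-weight module of level $k$ with highest $\mathfrak t$-weight $\mu$.

A *shuffle* of two sequences is an interleaving that preserves the order of each. Let $\mathcal P$ be the set of weights $\mu$ such that $2(\mu+\bar\rho)$ is a shuffle of
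$$(2a-1,\dots,3,1)\quad\text{and}\quad(2b,\dots,4,2)\qquad\text{for some }a,b\ge0\text{ with }a+b=l.$$

**Theorem.**

**(a)** $L(\mu)$ is a weak $\nu$-twisted $\mathcal L$-module if and only if $\mu\in\mathcal P$. The set $\mathcal P$ consists of the $2^l$ weights
$$\eta\,\omega_l+\sum_{j=1}^r\Big(i_j+2\sum_{s=j+1}^r(-1)^{s-j}i_s+(-1)^{r-j+1}\big(l-\tfrac12+\eta\big)\Big)\omega_{i_j},\tag{1}$$
where $\eta\in\{0,1\}$ and $S=\{i_1<\dots<i_r\}\subseteq\{1,\dots,l-1\}$.

**(b)** For $\mu\in\mathcal P$, the highest weight of $L(\mu)$ is admissible for $A_{2l}^{(2)}$.

**(c)** Every weak $\nu$-twisted $\mathcal L$-module on which $\mathfrak t$ acts semisimply and $\hat{\mathfrak n}_+$ acts locally nilpotently is a direct sum of modules $L(\mu)$ with $\mu\in\mathcal P$. In particular, every weak $\nu$-twisted $\mathcal L$-module in category $\mathcal O$ is completely reducible.

**(d)** The ordinary $\nu$-twisted $\mathcal L$-modules are exactly the finite direct sums of copies of $L(0)$ and $L(\omega_l)$. In particular, they lie in $\mathcal O$.

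Here "locally nilpotently" means that each vector is killed by all sufficiently long products of elements of $\hat{\mathfrak n}_+$.

### Previous work

The theorem, with (c) stated for category $\mathcal O$, is due to Kanade [Kan]. His weights $\mu_S$ and $\mu'_S$ are the cases $\eta=0$ and $\eta=1$ of (1). The untwisted analogue is due to Perše [P2]. Arakawa [Ar] proved the untwisted result at all admissible levels, as conjectured by Adamović and Milas [AM].

Kanade's proof is the only one I know in the twisted case. It has five steps.

1. It imports Perše's generator of the maximal ideal of $V$ [P2]. This rests on the Kac–Wakimoto description of the maximal submodules of admissible Verma modules.
2. It presents the twisted Zhu algebra of $\mathcal L$ as a quotient of $U(\mathfrak k)$.
3. It extracts $l$ polynomials by several pages of iterated commutators.
4. It imports their zero set, and most of the verification of admissibility, from Perše's work in type $B$ [P1].
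5. It applies the Kac–Wakimoto complete reducibility theorem [KW1, KW2].

### What is new

The proof below uses none of these results.

- One calculation (Lemma 2) treats the twisted and untwisted sectors together. Its twisted case gives Kanade's polynomials. Its untwisted case identifies the maximal ideal in a few lines.
- The solutions are described as shuffles (Lemma 4). Admissibility becomes a parity check.
- Distinct solutions are incongruent modulo the root lattice. Semisimplicity therefore does not depend on admissibility, and it holds under the weaker hypotheses in (c).

Several techniques are borrowed, but we prove everything we need from them. The quadratic vectors of Section 3 are the fields $d_{abc}J^bJ^c$ of [BBSS], an invariant form of Perše's singular vector. Testing zero-weight relations on a highest-weight vector goes back to [AM, MP]. Proving that a quotient of $V$ is simple by restricting its dominant highest weights is familiar at non-admissible levels; compare [P3, APV]. The last step of (c) is the usual argument with primitive vectors; compare [Kac, §9.5].

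## 2. Standard facts

In Sections 2 and 3, $\sigma$ is either $1$ or $\nu$, and $T\in\{1,2\}$ is its order. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the $+1$ and $-1$ eigenspaces of $\sigma$, and $\mathfrak t$ for the diagonal matrices in $\mathfrak k$. Thus $\mathfrak k=\mathfrak g$ when $\sigma=1$.

The affine algebra $\hat{\mathfrak g}_\sigma$ is spanned by a central element and the $x(p)$, where either $x\in\mathfrak k$ and $p\in\mathbb Z$, or $x\in\mathfrak p$ and $p\in\frac12+\mathbb Z$. At level $k$,
$$[x(p),y(r)]=[x,y](p+r)+pk\,(x,y)\,\delta_{p+r,0}.$$
The subalgebra $\hat{\mathfrak n}_+$ is spanned by the $x(p)$ with $p>0$ and the $x(0)$ with $x$ strictly upper triangular. The subalgebra $\hat{\mathfrak n}_-$ is its opposite. A *singular vector* is a nonzero $\mathfrak t$-weight vector killed by $\hat{\mathfrak n}_+$.

Weak $\sigma$-twisted $V$-modules are the same as level $k$ modules for $\hat{\mathfrak g}_\sigma$ in which each vector is killed by all $x(p)$ with $p$ large [FZ, Li]. In particular, the ideals of $V$ are its $\hat{\mathfrak g}_1$-submodules.

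Write $q_{(r)}$ for the modes of $q\in V$ on such a module. If $\sigma q=-q$, the modes with $r\in\mathbb Z$ are zero. For $x(p)\in\hat{\mathfrak g}_\sigma$ and $s\in\mathbb Z$, the twisted Jacobi identity reads
$$\sum_{j\ge0}\binom pj\big(x(s+j)q\big)_{(p+r-j)}=\sum_{j\ge0}(-1)^j\binom sj\Big(x(p+s-j)\,q_{(r+j)}-(-1)^sq_{(s+r-j)}\,x(p+j)\Big).\tag{2}$$
By descending induction on $s$, the vectors $q$ all of whose modes vanish on a given module form an ideal of $V$.

Fix an orthonormal basis $\mathcal B=\mathcal B_{\mathfrak k}\cup\mathcal B_{\mathfrak p}$ of $\mathfrak k\oplus\mathfrak p$. For a symmetric bilinear form $\phi$ on $\mathfrak g$, put
$$q_\phi=\sum_{u,v\in\mathcal B}\phi(u,v)\,u(-1)v(-1)\mathbf 1\in V.$$
This does not depend on the orthonormal basis.

Let $w$ be a singular vector. Apply (2) to $w$ with $s=-1$ and $(p,r)=(0,1)$ or $(\frac12,\frac12)$. This gives
$$\big(u(-1)v(-1)\mathbf 1\big)_{(1)}w=\begin{cases}v(0)u(0)w,&u,v\in\mathfrak k,\\[2pt] -\frac12[u,v](0)w+\frac k8(u,v)w,&u,v\in\mathfrak p.\end{cases}$$
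Mixed pairs have no integer modes, and the commutators cancel because $\phi$ is symmetric. Hence
$$(q_\phi)_{(1)}w=\sum_{u,v\in\mathcal B_{\mathfrak k}}\phi(u,v)\,u(0)v(0)w+\frac k8\sum_{u\in\mathcal B_{\mathfrak p}}\phi(u,u)\,w.\tag{3}$$

The Sugawara conformal vector is $q_\phi$ for $\phi=\frac1n(\cdot,\cdot)$, since $2(k+n)=n$. Its mode $L_0=(q_\phi)_{(1)}$ satisfies $[L_0,q_{(r)}]=(\deg q-r-1)q_{(r)}$. For this $\phi$, the first sum in (3) is a Casimir operator of $\mathfrak k$. So **a singular vector of weight $\mu$ is an $L_0$-eigenvector, with an eigenvalue $h_\mu$ that depends only on $\mu$**. When $\sigma=1$ we have $h_0=0$.

We call a joint eigenvalue of $\mathfrak t$ and $L_0$ a *full weight*. The module generated by $w$ is $U(\hat{\mathfrak n}_-)w$. Its full weights are $(\mu,h_\mu)$ minus sums of positive affine roots, and its space of full weight $(\mu,h_\mu)$ is $\mathbb Cw$.

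## 3. The quadratic relation

For $A\in\mathfrak g$ define
$$\phi_A(x,y)=\operatorname{tr}\big(A(xy+yx)\big),\qquad Q(A)=q_{\phi_A}\in V.$$

**Lemma 1.** For $x\in\mathfrak g$ we have $x(0)Q(A)=Q([x,A])$, and $x(m)Q(A)=0$ for all $m>0$.

*Proof.* The first assertion follows from the invariance of the trace. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, it suffices to prove the second for $m=1$.

Put $A\circ x=Ax+xA-\frac2n\operatorname{tr}(Ax)I\in\mathfrak g$, so that $\phi_A(x,y)=(A\circ x,y)$. From
$$x(1)u(-1)v(-1)\mathbf 1=\big([[x,u],v]+k(x,u)v+k(x,v)u\big)(-1)\mathbf 1$$
we get
$$x(1)Q(A)=(C+2k\,A\circ x)(-1)\mathbf 1,\qquad C=\sum_{v\in\mathcal B}\big[[x,Av+vA],v\big].$$
Adjoining $I/\sqrt n$ to $\mathcal B$ does not change $C$. It gives an orthonormal basis of $\mathfrak{gl}_n$, for which $\sum_v vXv=\operatorname{tr}(X)I$. As $A$ and $x$ are traceless,
$$\sum_v[x,Av+vA]\,v=n\,xA-\operatorname{tr}(Ax)I,\qquad \sum_v v\,[x,Av+vA]=\operatorname{tr}(Ax)I-n\,Ax.$$
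Thus $C=n\,A\circ x$, and $n+2k=0$. ∎

Represent a weight $\mu\in\mathfrak t^*$ by the matrix $D=\operatorname{diag}(\mu_1,\dots,\mu_n)\in\mathfrak t$ for which $\mu=\frac1T(D,\cdot)$. For $\sigma=\nu$ this extends the coordinates of Section 1 by $\mu_{l+1}=0$ and $\mu_{i'}=-\mu_i$.

**Lemma 2.** Let $w$ be a singular vector of weight $\mu$ in a weak $\sigma$-twisted $V$-module. Then $Q(H)_{(1)}w=0$ for all diagonal $H\in\mathfrak g$ if and only if
$$(\mu_i-\mu_{i+1})(2\mu_i+2\mu_{i+1}+n-2i)=0\quad(1\le i<n)\qquad\text{when }\sigma=1,\tag{4}$$
$$(\mu_i-\mu_{i+1})(2\mu_i+2\mu_{i+1}+n-2i-2)=0\quad(1\le i\le l)\qquad\text{when }\sigma=\nu.\tag{5}$$

*Proof.* We evaluate (3) for $\phi=\phi_H$. The matrix $\sum_{u\in\mathcal B_{\mathfrak p}}u^2$ commutes with $\mathfrak k$, so it is scalar by Schur's lemma. Since $\operatorname{tr}H=0$, the last term of (3) vanishes.

The form $\phi_H$ is $\mathfrak t$-invariant. So the first sum in (3) splits into a contribution from $\mathfrak t$ and one from each pair of opposite roots of $\mathfrak k$. The contribution from $\mathfrak t$ is
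$$\phi_H(D/T,D/T)\,w=T^{-2}\operatorname{tr}(2HD^2)\,w.$$

For $\sigma=1$, the positive root vectors are $e=E_{ij}$ with $i<j$. For $\sigma=\nu$, they are $e=E_{ij}+\nu E_{ij}$ with $i<j$ and $j\ne i'$, and the two pairs $(i,j)$ and $(j',i')$ give the same root. Let $f$ be the transpose of $e$. Then $(e,f)=T$ and
$$\mu([e,f])=\tfrac1T([D,e],f)=\mu_i-\mu_j.$$
This root therefore contributes
$$T^{-2}\phi_H(e,f)\big(e(0)f(0)+f(0)e(0)\big)w=T^{-2}(\mu_i-\mu_j)\operatorname{tr}\big(H(ef+fe)\big)w.$$
The matrix $ef+fe$ is $E_{ii}+E_{jj}$ for $\sigma=1$, and $E_{ii}+E_{jj}+E_{j'j'}+E_{i'i'}$ for $\sigma=\nu$. Summing, we obtain
$$Q(H)_{(1)}w=T^{-2}\operatorname{tr}(HP)\,w,\qquad P=2D^2+\sum_{i<j}(\mu_i-\mu_j)(E_{ii}+E_{jj}),$$
where the pairs with $j=i'$ are omitted if $\sigma=\nu$. This vanishes for all traceless diagonal $H$ exactly when the diagonal matrix $P$ is scalar.

For $\sigma=1$,
$$P_{ii}=2\mu_i^2+\sum_{j>i}(\mu_i-\mu_j)+\sum_{j<i}(\mu_j-\mu_i).$$
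Hence
$$P_{ii}-P_{i+1,i+1}=2(\mu_i^2-\mu_{i+1}^2)+\big((n-i-1)-(i-1)\big)(\mu_i-\mu_{i+1}),$$
which is the left side of (4).

For $\sigma=\nu$ we have $P_{i'i'}=P_{ii}$, so only the entries with $i\le l+1$ matter. For these, the omission subtracts $2\mu_i$ from the formula for $P_{ii}$. This turns (4) into (5). ∎

The untwisted case recovers Perše's description of the maximal ideal.

**Lemma 3.** Let $J$ be the ideal of $V$ generated by $Q(\mathfrak g)$. Then $V/J=\mathcal L$. Consequently, a weak $\nu$-twisted $V$-module is an $\mathcal L$-module if and only if all the modes $Q(A)_{(r)}$ vanish on it.

*Proof.* By Lemma 1, $J$ lies in degrees at least $2$, so $V/J\neq0$. Take a nonzero ideal of $V/J$. Its component of lowest degree is a finite-dimensional $\mathfrak g$-module killed by the positive modes. So the ideal contains a singular vector $w$ of dominant integral weight $\mu$. Thus $\mu_1\ge\dots\ge\mu_n$ and $\sum\mu_i=0$. By Lemma 2, $\mu$ satisfies (4).

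The numbers $F_i=2\mu_i+2\mu_{i+1}+n-2i$ strictly decrease, so at most one of them is zero. If $\mu\neq0$, there is therefore exactly one $i$ with $\mu_i>\mu_{i+1}$, and $F_i=0$ for this $i$. Since the coordinates sum to zero, $\mu_i=s(n-i)$ and $\mu_{i+1}=-si$ for some $s>0$. But then
$$F_i=(2s+1)(n-2i)\ne0,$$
because $n$ is odd.

Hence $\mu=0$ and $L_0w=0$. So $w$ is a multiple of $\mathbf 1$, and the ideal is all of $V/J$. ∎

## 4. Solving the equations

From now on $\sigma=\nu$.

**Lemma 4.** The solution set of (5) is $\mathcal P$. It contains exactly one element of each class in $(\frac12\mathbb Z)^l/\mathbb Z^l$, and its elements are the weights (1).

*Proof.* Put $z_i=2\mu_i+n-2i$. Then $(z_1,\dots,z_l)=2(\mu+\bar\rho)$ and $z_{l+1}=-1$. The $i$-th equation of (5) says that
$$z_i=z_{i+1}+2\qquad\text{or}\qquad z_i=n-2i-z_{i+1}.$$
We solve these for $i=l,l-1,\dots,1$ in turn.

Suppose that $(z_{i+1},\dots,z_l)$ is a shuffle of $(2a-1,\dots,1)$ and $(2b,\dots,2)$, where $a+b=l-i$. The first candidate $z_{i+1}+2$ is $2a+1$ or $2b+2$. This also holds for $i=l$, where it equals $1$. The sum of the two candidates is
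$$n-2i+2=(2a+1)+(2b+2).$$
So the candidates are exactly $2a+1$ and $2b+2$, which are the two ways to extend the shuffle.

By induction, the solution set is $\mathcal P$. Moreover, the parities of $z_1,\dots,z_l$ can be prescribed freely and they determine the solution. This proves the assertion about classes, and shows that $|\mathcal P|=2^l$.

It remains to match the solutions with (1). The last equation of (5) gives $\mu_l=\eta/2$ with $\eta\in\{0,1\}$. Write $\mu=\eta\omega_l+\sum_{j=1}^rc_j\omega_{i_j}$, with $i_1<\dots<i_r<l$ and all $c_j\ne0$. Equation $i_j$ of (5) becomes
$$c_j+2\sum_{s>j}c_s=i_j-\big(l-\tfrac12+\eta\big).$$
Thus $c_r=i_r-(l-\frac12+\eta)$ and $c_j+c_{j+1}=i_j-i_{j+1}$, which gives (1). There are $2^l$ solutions and $2^l$ pairs $(S,\eta)$, so every pair occurs. ∎

## 5. Proof of the theorem

### (a) Classification

If $L(\mu)$ is an $\mathcal L$-module, then $\mu\in\mathcal P$ by Lemmas 2–4.

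Conversely, let $\mu\in\mathcal P$, and let $w$ be the highest-weight vector of $M=L(\mu)$. Let $\mathcal Q$ be the span of the operators $Q(A)_{(r)}$ on $M$. By Lemma 1 and the case $s=0$ of (2),
$$[x(p),Q(A)_{(r)}]=Q([x,A])_{(p+r)}.$$
So $\mathcal QM$ is a submodule, and $\mathcal QM=\mathcal Q\,U(\hat{\mathfrak n}_-)w\subseteq U(\hat{\mathfrak n}_-)\mathcal Qw$.

If $A$ has $\mathfrak t$-weight $\alpha$, then $Q(A)_{(r)}$ shifts full weights by $(\alpha,1-r)$. Since $\mathfrak t$ contains $\operatorname{diag}(l,l-1,\dots,-l)$, this shift is zero only when $A$ is diagonal and $r=1$. In that case the operator kills $w$, by Lemmas 2 and 4.

Hence $\mathcal Qw$ lies in the sum of the full weight spaces other than $\mathbb Cw$. This sum is stable under $\hat{\mathfrak n}_-$, so $w\notin\mathcal QM$. As $M$ is simple, $\mathcal QM=0$. By Lemma 3, $M$ is an $\mathcal L$-module. ∎

### (b) Admissibility

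We recall the root data of $A_{2l}^{(2)}$ [Kac, Ch. 6], normalized by $(\epsilon_i,\epsilon_j)=\delta_{ij}$. The real roots are the $\beta=\alpha+m\delta$ where either

- $\alpha=\pm\epsilon_i$ or $\alpha=\pm\epsilon_i\pm\epsilon_j$ with $i<j$, and $m\in\mathbb Z$; or
- $\alpha=\pm2\epsilon_i$ and $m$ is odd.

Such a root is positive if $m>0$, or if $m=0$ and $\alpha$ is positive. Let $\Lambda$ be the weight orthogonal to itself and to all $\epsilon_i$, with $(\Lambda,\delta)=1$. Up to multiples of $\delta$, which play no role, the highest weight of $L(\mu)$ is $\lambda=k\Lambda+\mu$, and $\rho=n\Lambda+\bar\rho$.

Put $z=2(\mu+\bar\rho)$. Then
$$N_\beta:=\langle\lambda+\rho,\beta^\vee\rangle=\frac{mn+(z,\alpha)}{(\alpha,\alpha)}.$$
Admissibility [KW1] means two things: $N_\beta\notin\mathbb Z_{\le0}$ for every positive real root $\beta$, and the real roots with $N_\beta\in\mathbb Z$ span the same rational space as all roots.

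Let $\mu\in\mathcal P$ and let $\beta$ be positive. The $z_i$ are integers with $0<z_i<n$.

- If $\alpha=\pm2\epsilon_i$, the numerator is odd and the denominator is $4$. So $N_\beta\notin\mathbb Z$.
- If $\alpha=\pm\epsilon_i$, then $N_\beta=mn\pm z_i$ is a positive integer. These roots already give the spanning condition.
- If $\alpha=\pm\epsilon_i\pm\epsilon_j$, the numerator is positive except possibly for $\beta=\epsilon_i-\epsilon_j$ and $\beta=\delta-\epsilon_i-\epsilon_j$. Suppose $N_\beta\in\mathbb Z$. In the first case $z_i$ and $z_j$ have the same parity, so $z_i>z_j$. In the second they have opposite parity, so $z_i+z_j\le(2a-1)+2b<n$. In both cases $N_\beta>0$. ∎

### (c) Complete reducibility

Let $M\neq0$ satisfy the hypotheses of (c). They pass to subquotients, and they imply that every nonzero subquotient has a singular vector. By Lemmas 2–4, the weight of any such vector lies in $\mathcal P$.

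All $\mathfrak t$-weights of $\mathfrak g$ lie in $\mathbb Z^l$. So $M$ is a direct sum of submodules, each with weights in a single class modulo $\mathbb Z^l$, and we may assume that there is only one class. By Lemma 4, all singular vectors in all subquotients of $M$ now have the same weight $\mu$. Hence they have the same full weight $\tilde\mu=(\mu,h_\mu)$.

Each singular vector $w\in M$ generates a simple module. Indeed, a proper submodule of $U(\hat{\mathfrak n}_-)w$ does not have $\tilde\mu$ as a full weight, so it has no singular vector and is zero. The submodule $N$ generated by all singular vectors of $M$ is therefore a direct sum of copies of $L(\mu)$.

Suppose $N\ne M$, and lift a singular vector of $M/N$ to a vector $y\in M$ of weight $\mu$. Then $(L_0-h_\mu)y\in N$, and $L_0$ is diagonalizable on $N$. After subtracting from $y$ a vector of $N$ of weight $\mu$, we may assume that $(L_0-h_\mu)^2y=0$.

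Let $e$ be a root vector for a positive affine root $\beta$. Then $ey$ lies in $N$, in the generalized eigenspace of full weight $\tilde\mu+\beta$. This full weight does not occur in $L(\mu)$, so $ey=0$. Thus $y$ is singular and lies in $N$, a contradiction. Hence $M=N$.

A module in $\mathcal O$ is a weight module whose affine weights are bounded above by finitely many weights, so it satisfies the hypotheses of (c). It also carries a semisimple action of the derivation $d$. The space of vectors killed by $\hat{\mathfrak n}_+$ is $d$-stable, so the generators of the simple summands can be chosen to be $d$-eigenvectors. The decomposition then respects $d$ as well. ∎

### (d) Ordinary modules

Let $M$ be ordinary. That is, $L_0$ is diagonalizable with finite-dimensional eigenspaces, and its spectrum is bounded below in each class modulo $\frac12\mathbb Z$.

Each eigenspace is a finite-dimensional module for the semisimple Lie algebra $\mathfrak k$. So $\mathfrak t$ acts semisimply, with weights in $\mathbb Z^l\cup(\omega_l+\mathbb Z^l)$. For $y\in M$, the space $U(\hat{\mathfrak n}_+)y$ lies in finitely many eigenspaces and so involves finitely many full weights. Hence $\hat{\mathfrak n}_+$ acts locally nilpotently, and (c) applies.

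The weights $0$ and $\omega_l$ belong to $\mathcal P$, as the shuffles with $b=0$ and $a=0$. By Lemma 4 they are the only elements of $\mathcal P$ in their classes. So $M$ is a direct sum of copies of $L(0)$ and $L(\omega_l)$. The sum is finite because the eigenspaces for $h_0$ and $h_{\omega_l}$ are finite-dimensional. In particular, $M$ lies in $\mathcal O$, with $d=-2L_0$.

Conversely, $L(0)$ and $L(\omega_l)$ are quotients of the modules induced from the trivial and spin representations of $\mathfrak k$. They are ordinary by the Poincaré–Birkhoff–Witt theorem. ∎
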